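\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{The critical mass of the Fermi polaron on a wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ identical fermions that are confined to a line and interact through zero-range forces with an impurity moving in three-dimensional space. Nishida and Tan found that for $N=2$ the system collapses if the impurity is lighter than $M_*=0.4845\ldots$ fermion masses. We prove that $M_*$ is the exact stability threshold for every $N\geq2$. At resonance the energy is nonnegative if $M\geq M_*$ and unbounded below if $M<M_*$. For $M>M_*$ it is bounded below uniformly in $N$ at every scattering length. This is in contrast to the Fermi polaron in free space, where the threshold is found numerically to depend on $N$ and its limit is unknown.
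\end{abstract}

\section{Introduction}

This paper concerns an ideal gas of $N$ fermions of mass one on a line in $\R^3$, together with an impurity of mass $M$ that is free to leave the line. The two species attract each other on contact. With $y=(y_\parallel,y_\perp)\in\R\times\R^2$ the position of the impurity, the formal Hamiltonian is
\begin{equation}\label{formal}
 -\frac1M\Delta_y-\sum_{i=1}^N\partial_{x_i}^2-g\sum_{i=1}^N\delta(y_\parallel-x_i)\,\delta(y_\perp).
\end{equation}
This is the one-impurity sector of the 1D--3D mixture, which Nishida and Tan \cite{NT08} proposed as a unitary Fermi gas in mixed dimensions. They solved the three-body problem and found the Efimov effect, and hence collapse, for $1/M>2.06$. They took the absence of three-body collapse as their criterion for the stability of the gas. Whether larger clusters collapse earlier was left undecided. We show that they do not, however many fermions are added.

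The interaction is defined by a quadratic form, as in \cite{DFT,CDFMT,MS}. After a change of the energy unit and a rescaling of $y_\perp$, the kinetic energy becomes
\[
 H_0=-(1-b)\sum_{i=1}^N\partial_{x_i}^2-b\,\partial_{y_\parallel}^2-\Delta_{y_\perp},\qquad b:=\frac1{M+1}.
\]
A \emph{charge} is a tuple $\xi=(\xi_1,\dots,\xi_N)$ of functions in $L^2(\R^N)$ for which
\[
 V^*\xi:=\sum_{j=1}^N\xi_j(x)\,\delta(y_\parallel-x_j)\,\delta(y_\perp)
\]
is antisymmetric in $x$. Charges and wave functions are determined by their restrictions to the chamber $W=\{x_1<\dots<x_N\}$, and their norms are computed on $W$. Let $\DD=C_c^\infty(W;\mathbb C^N)$, and let $n_s$ be the centered normal density of variance $s$. The operator $K_t=Ve^{-tH_0}V^*\geq0$ has the kernel
\begin{equation}\label{kernel}
 K_t^{jl}(x,x')=\frac1{4\pi t}\,n_{2bt}(x_j-x_l')\prod_{i=1}^Nn_{2(1-b)t}(x_i-x_i'),\qquad x,x'\in\R^N.
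\end{equation}
With $\gamma(t):=(4\pi t)^{-3/2}$ and $E\leq0$ we define, on $\DD$,
\begin{equation}\label{phi}
 \phi(E)=-\frac1{4\pi a}+T_b(E),\qquad T_b(E):=\int_0^\infty\big(\gamma(t)-e^{tE}K_t\big)\,dt .
\end{equation}
Here $a$ is the scattering length, and $a=\infty$ is the resonant case. For $0<a<\infty$ a single fermion binds to the impurity with energy $E_B=-a^{-2}$. The energy form $h_N$ of the system is built from $\phi(E)$ in such a way that, for $E<0$,
\begin{equation}\label{criterion}
 h_N\geq E\quad\Longleftrightarrow\quad\phi(E)\geq0 .
\end{equation}
The appendix contains this construction and the convergence of \eqref{phi}.

In free space the three-body problem does not decide the stability of the many-body system. The $2+1$ system collapses for $1/M>13.607$. According to numerical work, the $3+1$ system collapses already for $1/M>13.384$ \cite{CMP}, and the $4+1$ system for $1/M>13.279$ \cite{BP}. Determining the stability domain for all particle numbers is one of the open questions collected in \cite{Castin}. Stability under an $N$-dependent condition on $M$ was proved in \cite{CDFMT}. Moser and Seiringer \cite{MS} obtained the $N$-independent condition $1/M<2.77$, and Griesemer and Linden \cite{GL} obtained an $N$-independent condition in two dimensions. Both papers apply a Schur test in momentum space to the negative part of the off-diagonal term in $\phi(E)$, and neither condition is expected to be sharp. For equal masses and arbitrary numbers of both species, Goto \cite{Goto} recently proved stability by spin-reflection positivity. In mixed dimensions, rigorous work has dealt with three particles, see e.g.\ \cite{HSV}. We know of no earlier stability result for \eqref{formal} with general $N$.

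Our proof is also a Schur test, but it discards no part of $\phi(E)$. On the chamber $W$ the kernel of $K_t$ is positive, and the test function is the constant. The problem then becomes an inequality for non-colliding Brownian motions. For two fermions at the critical mass this inequality is an identity. A third fermion makes it strict by an explicit amount, and a correlation inequality shows that all further fermions together cost less than this amount.

\section{The $N$-independent critical mass}

Let $\nu=0.739085\ldots$ be the solution of $\nu=\cos\nu$, and set
\[
 b_*:=\sin\nu=0.673612\ldots,\qquad M_*:=\frac1{b_*}-1=0.48453\ldots,\qquad \frac1{M_*}=2.0638\ldots
\]

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] If $M\geq M_*$, then for all $N\geq1$ and all $E\leq0$,
\begin{equation}\label{mainbound}
 \phi(E)\geq-\frac1{4\pi a}+\frac1{4\pi}\sqrt{\Big(1-\frac b{b_*}\Big)|E|}.
\end{equation}
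\item[(b)] If $M<M_*$ and $N\geq2$, then $\phi(E)$ is unbounded below for every $a$ and every $E\leq 0$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(i)] The number $M_*$ is due to Nishida and Tan. The equation $\arcsin b=\sqrt{1-b^2}$ is the critical case of Eq.~(7) in \cite{NT08}, and part (b) is a rigorous form of their three-body instability. The new statement is part (a) for $N\geq3$.
\item[(ii)] Our Hamiltonian contains only two-body interactions. We do not consider the models with an additional three-body resonance that are mentioned in \cite{NT08}.
\item[(iii)] The statistics enters only through the Dirichlet condition on $\partial W$. The theorem therefore applies equally to impenetrable bosons on the line.
\end{enumerate}

Combining Theorem~\ref{main} with \eqref{criterion} gives the following.

\begin{cor}\label{cor}
Let $N\geq2$.
\begin{enumerate}
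\item[(a)] If $M\geq M_*$ and $a<0$ or $a=\infty$, then $h_N\geq0$.
\item[(b)] If $M>M_*$ and $0<a<\infty$, then $h_N\geq E_B/(1-b/b_*)$.
\item[(c)] If $M<M_*$, then $h_N$ is unbounded below for every $a$.
\end{enumerate}
For $M>M_*$ the form $h_N$ is closable, and its closure defines a self-adjoint Hamiltonian that obeys the same bounds.
\end{cor}

In particular, at resonance and for $M\geq M_*$ there are no states of negative energy, and so there is no Efimov effect for any number of fermions.

\section{Proofs}

We first reduce the positivity of $T_b(0)$ to the sign of a function $F$ of the particle positions. Lemmas~\ref{step} to~\ref{positive} show that $F\geq0$ at $b=b_*$. The theorem is proved at the end of the section.

Let $\Phi$ be the standard normal distribution function. For $0<b<1$ put
\[
 c:=\sqrt{1-b^2},\qquad k:=\sqrt{(1+b)/2},\qquad w(z):=e^{-c^2z^2/2},\qquad\sigma(z):=2\Phi(z)-1 .
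\]
For functions of $v>0$ let $I[f]:=\sqrt{\pi/2}\int_0^\infty f(v)\,dv$. We will use
\begin{equation}\label{integrals}
 I[1-\sigma(pv)]=\frac1p\quad(p>0),\qquad
 I\big[e^{-m^2v^2/2}\sigma(pv)\big]=\int_0^p\frac{dz}{z^2+m^2}\quad(p\in\R,\ m>0).
\end{equation}
The second formula follows by differentiation in $p$.

Given $x\in W$, let $X_1,\dots,X_N$ be independent Brownian motions on the time interval $[0,1]$, with $X_i(0)=x_i$ and $\operatorname{Var}X_i(1)=1/(1+b)$. Let $\mathcal S$ be the event that no two of them meet. With $h(z):=b^{-1/2}e^{-c^2z^2/(2b)}$ define
\[
 Q(x):=\mathbb P(\mathcal S),\qquad R(x):=\EE\Big[\one_{\mathcal S}\sum_{l=1}^Nh(X_l(1))\Big].
\]
If one of the $x_i$ is zero, we set
\begin{equation}\label{defF}
 F(x):=I\big[1-R(vx)\big].
\end{equation}
The integrand is bounded and has Gaussian decay in $v$. The function $F$ is homogeneous of degree $-1$ and invariant under reflection of the configuration.

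A Gaussian computation gives $\EE\,h(X_l(1))=w(x_l)$. Under the law weighted by $h(X_l(1))/w(x_l)$, the endpoint $X_l(1)$ is normal with mean $bx_l$ and variance $b/(1+b)$. The difference of a weighted and an unweighted endpoint thus has variance $1$, and the difference of two unweighted endpoints has variance $k^{-2}$.

By the Karlin--McGregor formula \cite{KM}, independent Brownian motions of variance $s$, killed on leaving $W$, have the transition density $\det[n_s(x_i-x_l')]_{i,l}$. Consequently, for bounded symmetric $f$,
\begin{equation}\label{KM}
 \EE[\one_{\mathcal S}f(X(1))]=\EE\Big[f(X(1))\prod_{i<l}s_{il}\Big],\qquad s_{il}:=\sgn(X_l(1)-X_i(1)).
\end{equation}
For $N=1$ we have $F=0$. For $N=2$, \eqref{KM} gives $R(0,\delta)=\sigma(\delta)+w(\delta)\sigma(b\delta)$, and hence
\begin{equation}\label{two}
 F(0,\delta)=\frac1\delta\Big(1-\frac{\arcsin b}{c}\Big).
\end{equation}
This is zero for $b=b_*$ and negative for $b>b_*$.

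\begin{lemma}\label{gsr}
For $x,x'\in W$ let
$k_t^{jl}(x,x'):=(4\pi t)^{-1}n_{2bt}(x_j-x_l')\det[n_{2(1-b)t}(x_i-x'_{i'})]_{i,i'}\geq0$. Then for $\xi\in\DD$,
\begin{align*}
 \sprod\xi{T_b(0)\xi}={}&\frac c{2\pi^2}\sum_j\int_WF(x_1-x_j,\dots,x_N-x_j)\,|\xi_j(x)|^2\,dx\\
 &+\frac12\int_0^\infty dt\sum_{j,l}\iint_{W\times W}k_t^{jl}(x,x')\,|\xi_j(x)-\xi_l(x')|^2\,dx\,dx'.
\end{align*}
\end{lemma}

\begin{proof}
Since $V^*\xi$ is antisymmetric, $k_t$ is the kernel of $K_t$ on $L^2(W;\mathbb C^N)$. It is symmetric under $(x,j)\leftrightarrow(x',l)$. Rescale all lengths by $v=(2c^2t)^{-1/2}$. The variances $2(1-b)t$ and $2bt$ become $1/(1+b)$ and $b/c^2$, and therefore
\[
 \sum_l\int_Wk_t^{jl}(x,x')\,dx'=\gamma(t)\,R\big(v(x_1-x_j),\dots,v(x_N-x_j)\big).
\]
Now expand $|\xi_j(x)-\xi_l(x')|^2$ and integrate over $t$, using $\gamma(t)\,|dt|=\frac c{2\pi^2}\sqrt{\pi/2}\,|dv|$.
\end{proof}

In Lemmas~\ref{step} to~\ref{positive} we take $b=b_*$. Then $c=\nu=\arcsin b$ and, to six decimals,
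\[
 c^2=0.546247,\qquad k^2=0.836806,\qquad 1/k=1.093170,\qquad k/c^2=1.674648 .
\]
For $0\leq y<z$ define
\begin{align*}
 \Xi(y,z)&:=\tfrac12(bz-y)^2+\tfrac19k^4(z-y)^2-\tfrac14c^2y^2,\\
 \varepsilon(y,z)&:=w(z)\big(1-e^{-\Xi(y,z)}\big)_+ .
\end{align*}
The next lemma controls the effect of adding a particle at one end of a configuration.

\begin{lemma}\label{step}
Let $x$ be a configuration of at least two points whose largest point is $y\geq0$, and let $x^+$ arise from $x$ by adding a point $z>y$. Suppose that $Q(x)\leq\overline Q\leq\overline R$ and $R(x)\leq\overline R$. Then
\[
 Q(x^+)\leq\overline Q\qquad\text{and}\qquad R(x^+)\leq\overline R+\overline Q\,\varepsilon(y,z).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Let $X$ and $X'$ be the paths starting at $y$ and $z$, and let $C$ be the event that they meet. Exchanging the two paths after their first meeting shows that
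\begin{gather*}
 \mathbb P(C)=2\Phi(-k(z-y)),\\
 \EE[h(X(1))\one_C]=\EE[h(X'(1))\one_C]=w(y)\Phi(by-z)+w(z)\Phi(y-bz).
\end{gather*}
We claim that
\begin{equation}\label{kappa}
 \mathbb P(C)\geq\kappa,\qquad\EE[h(X(1))\one_C]\geq w(y)\kappa,\qquad
 \kappa:=\tfrac12e^{-(z-by)^2/2-k^4(z-y)^2/9}.
\end{equation}
Write $\Phi(-t)=(2\pi)^{-1/2}e^{-t^2/2}\int_0^\infty e^{-ts-s^2/2}ds$ and apply Jensen's inequality with the density $3e^{-3s}$. This gives, for all real $t$,
\[
 \Phi(-t)\geq Ae^{-t^2/2-t/3},\qquad A:=\frac{e^{8/9}}{3\sqrt{2\pi}}=0.3234\ldots
\]
Since $t/3\leq t^2/9+1/4$ and $Ae^{-1/4}>1/4$, we also have $Ae^{-t/3}\geq\frac14e^{-t^2/9}$. The first bound in \eqref{kappa} follows, because $z-by\geq z-y$ and $\frac{11}{18}k^2<\frac12+\frac19k^4$. For the second bound, note that
\begin{equation}\label{sym}
 w(y)e^{-(z-by)^2/2}=w(z)e^{-(bz-y)^2/2}.
\end{equation}
The numbers $z-by$ and $bz-y$ have the mean $k^2(z-y)$, so the claim follows from the convexity of $e^{-t/3}$.

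Next we use the FKG inequality \cite{FKG} in the form given in \cite{KR}: if a probability density $f$ on $\R^n$ satisfies $f(u\vee u')f(u\wedge u')\geq f(u)f(u')$, then any two increasing events are positively correlated. The finite-dimensional distributions of $X$, weighted by $g(X(1))$ with $g=1$ or $g=h$, have this property. Let $f_1,f_2$ be continuous functions, and let $B_1=\{X>f_1\}$ and $B_2=\{X<f_2\}$ be the events that these inequalities hold throughout $[0,1]$. Then
\begin{equation}\label{fkg}
 \EE[g\one_{B_1}\one_{B_2}]\;\EE[g]\leq\EE[g\one_{B_1}]\;\EE[g\one_{B_2}].
\end{equation}
Indeed, \eqref{fkg} holds for the events that $X\geq f_1+\eta$ and that $X\leq f_2-\eta$ at the dyadic times of level $n$. We let $n\to\infty$ and then $\eta\downarrow0$.

Apply \eqref{fkg} conditionally on all paths except $X$, with $f_1$ the path of the left neighbor of $X$ and $f_2=X'$. On the right side, the first factor depends only on the paths to the left of $X$, and the second only on $X'$. By \eqref{kappa}, each term of $R(x)$ is therefore multiplied by at most $1-\kappa$ when the new particle is added. The term of the new particle is at most $Q(x)\,\EE[h(X'(1))(1-\one_C)]$. Thus
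\begin{align*}
 R(x^+)&\leq(1-\kappa)\overline R+\overline Q\,\big(w(z)-w(y)\kappa\big)\\
 &\leq\overline R+\overline Q\,\big(w(z)-(1+w(y))\kappa\big).
\end{align*}
Finally, $(1+w(y))\kappa\geq2w(y)^{1/2}\kappa=w(z)e^{-\Xi(y,z)}$ by \eqref{sym}.
\end{proof}

We will apply Lemma~\ref{step} repeatedly, starting from three particles. Let their two gaps be $\delta$ and $d$, normalized by $\delta+d=1$, and put
\begin{gather*}
 P:=\delta d\leq\tfrac14,\qquad \tau:=0.029,\\
 S(p,q):=\sigma(p)+\sigma(q)-\sigma(p+q),\qquad Q_3(v):=S(k\delta v,kdv).
\end{gather*}
Since $\sigma$ is concave on $[0,\infty)$, we have $S(p,q)\geq0$ for $p,q\geq0$.

\begin{lemma}\label{three}
\begin{enumerate}
\item[(a)] Let $x=(-d,0,\delta)$ with $\delta\leq d$. Then $Q(vx)=Q_3(v)\leq R(vx)$, and
\[
 F(x)\geq P\quad\text{if }\delta\leq\tfrac13,\qquad
 F(x)\geq\tau P(\delta^{-3}+d^{-3})\quad\text{if }\delta\geq\tfrac13 .
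\]
\item[(b)] Let $x=(0,\delta,1)$. Then $Q(vx)=Q_3(v)\leq R(vx)+w(v)\,\sigma((\delta-b)_+v)$, and
\[
 F(x)\geq1.09\,\delta/d .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For three particles $s_{12}s_{13}s_{23}=s_{12}-s_{13}+s_{23}$. Hence \eqref{KM} gives $Q(vx)=Q_3(v)$, as well as the formulas for $R$ below. In these formulas we omit the factor $v$ in the arguments of $\sigma$, $w$, $S$ and $\Delta$, where $\Delta(p):=\sigma(p)-\sigma(kp)\geq0$. We abbreviate
\[
 A_1(r):=\frac1c\arctan\frac{cr}k,\qquad A_2(r):=\frac1c\arctan\frac{kr}c,\qquad
 U_\pm(r):=\frac1c\arctan\frac{cr}{1\pm br}.
\]

(a) We have
\begin{align*}
 R={}&\sigma(d)+\sigma(\delta)-\sigma(k)+w(\delta)\big[\sigma(kd)+\sigma(b\delta)-\sigma(d+b\delta)\big]\\
 &+w(d)\big[\sigma(k\delta)+\sigma(bd)-\sigma(\delta+bd)\big].
\end{align*}
Therefore
\[
 R-Q_3=\Delta(\delta)(1-w(d))+\Delta(d)(1-w(\delta))+w(\delta)S(b\delta,d)+w(d)S(bd,\delta)\geq0 .
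\]
Let $r=\delta/d\leq1$ and $f(r):=F(-1,0,r)=d\,F(x)$. By \eqref{integrals} and $\arcsin b=c$,
\[
 f(r)=1-\frac1{k(1+r)}+\frac{A_1(r)-U_+(r)}r+U_+(r)-A_2(r).
\]
We use $U_+(r)\leq r/(1+br)$ and $A_1(r)/r\geq1/k-c^2r^2/(3k^3)$. This gives
\begin{equation}\label{fbound}
 f(r)\geq\frac{(1+b)r}{1+br}+\frac r{k(1+r)}-0.238\,r^2-A_2(r).
\end{equation}

Let $r\leq\frac12$. From $\arctan s\leq s-s^3/3+s^5/5$ we get $A_2(r)\leq1.675\,r-0.65\,r^3$. Moreover $(1+b)(1+r)/(1+br)\geq1.673+0.4\,r$. Thus
\[
 \frac{(1+r)^3}rf(r)\geq(1+r)^2\big(1.091-1.513\,r+0.412\,r^2+0.65\,r^3\big)\geq1.091+0.669\,r-1.55\,r^2\geq1 .
\]
This is the inequality $F(x)\geq P$.

Let $\frac12\leq r\leq1$. The claim is now $f(r)\geq\tau(r+r^{-2})$. The function $A_2$ is concave, and its tangent at $r=\frac34$ gives $A_2(r)\leq0.338+0.9\,r$. With this bound inserted, the right side of \eqref{fbound} is concave. It exceeds $0.142$ at $r=\frac12$ and $0.070$ at $r=1$. The convex function $\tau(r+r^{-2})$ equals $0.1305$ and $0.058$ at these points, so the claim follows.

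(b) Here
\begin{align*}
 R={}&\sigma(\delta)+\sigma(kd)-\sigma(1)+w(\delta)\big[\sigma(b\delta)+\sigma(1-b\delta)-\sigma(k)\big]\\
 &+w(1)\big[\sigma(k\delta)+\sigma(b-\delta)-\sigma(b)\big],
\end{align*}
and therefore
\begin{align*}
 R-Q_3={}&\big[\Delta(\delta)(1-w(1))-\Delta(1)(1-w(\delta))\big]+w(\delta)S(b\delta,1-b\delta)\\
 &+w(1)\big[\sigma(\delta)+\sigma(b-\delta)-\sigma(b)\big].
\end{align*}
The last bracket is nonnegative if $\delta\leq b$, and it is at least $-\sigma(\delta-b)$ if $\delta>b$. The first bracket is nonnegative because
\[
 \frac{\Delta(p)}{1-w(p)}=\sqrt{\frac2\pi}\;
 \frac{\int_k^1e^{-(s^2-k^2)p^2/2}\,ds}{p\int_0^cs\,e^{(k^2-s^2)p^2/2}\,ds}
\]
is decreasing in $p$, as $c<k$. This proves the bound on $Q_3$. By \eqref{integrals},
\[
 F(x)=\frac1{kd}-1-\frac{A_1(\delta)}\delta+\frac{1+\delta}\delta\,U_-(\delta)-A_2(\delta).
\]
We have $A_1(\delta)\leq\delta/k$, $A_2(\delta)\leq k\delta/c^2$, and
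\[
 U_-(\delta)=\int_0^\delta\frac{ds}{1-2bs+s^2}\geq\delta+b\delta^2-\frac{\delta^3}3 .
\]
Since $b>\frac23$, it follows that $(1+\delta)U_-(\delta)/\delta\geq1+(1+b)\delta$. Hence
\[
 F(x)\geq\frac\delta{kd}-\Big(\frac k{c^2}-1-b\Big)\delta\geq1.09\,\frac\delta d .\qedhere
\]
\end{proof}

The next lemma bounds the total cost of all particles added on one side. The bound does not depend on their number.

\begin{lemma}\label{chain}
Let $0\leq y_0<y_1<\dots<y_n$ and $\Gamma:=\sum_{i=1}^nI\big[Q_3(v)\,\varepsilon(vy_{i-1},vy_i)\big]$. Then
\begin{align}
 \Gamma&\leq\tau P\,y_0^{-3}&&\text{if }y_0>0,\label{chain1}\\
 \Gamma&\leq(0.823+\tau)P&&\text{if }y_1\geq1,\label{chain2}\\
 \Gamma&\leq(1.03\,m^{-2}+\tau m^{-3})P&&\text{if }y_1\geq m\geq\tfrac23.\label{chain3}
\end{align}
\end{lemma}

\begin{proof}
Write $\Xi(y,z)=z^2\zeta(y/z)$. The quadratic polynomial
\[
 \zeta(t)=\big(\tfrac12b^2+\tfrac19k^4\big)-\big(b+\tfrac29k^4\big)t+\big(\tfrac12+\tfrac19k^4-\tfrac14c^2\big)t^2
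\]
has the leading coefficient $0.44124\ldots$ and the roots $0.50098\ldots$ and $1.37830\ldots$. We claim that
\begin{equation}\label{zeta}
 \zeta(t)_+\leq\tfrac1{300}\,(t^{-3}-1),\qquad0<t<1 .
\end{equation}
Only $t<0.501$ needs to be considered, and there $\zeta(t)_+\leq0.4413\,(0.501-t)(1.379-t)$. For $t\leq0.3$ we use
\[
 t^3(0.501-t)\leq0.00543,\qquad1.379-t\leq1.379\,(1-t^3).
\]
For $0.3\leq t\leq0.501$ we use
\[
 t^3(0.501-t)\leq0.00665,\qquad1.379-t\leq1.11\,(1-t^3).
\]
By convexity, the last inequality needs to be checked only at the endpoints. In both ranges $t^3\zeta(t)_+\leq0.00331\,(1-t^3)$, which proves \eqref{zeta}.

Since $|\sigma''|\leq\sqrt{2/\pi}\,e^{-1/2}$, we have $Q_3(v)\leq\sqrt{2/\pi}\,e^{-1/2}k^2Pv^2$. Together with $\varepsilon\leq w(z)\,\Xi_+$ and \eqref{zeta}, this yields
\[
 I\big[Q_3(v)\,\varepsilon(vy,vz)\big]\leq\frac{3\sqrt{\pi/2}\,e^{-1/2}k^2}{c^5}\;P\,\frac{\zeta(y/z)_+}{z^3}
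 \leq\frac{8.66}{300}\,P\,\big(y^{-3}-z^{-3}\big).
\]
The sum over $i$ telescopes, and \eqref{chain1} follows.

For the other two bounds we apply \eqref{chain1} to the terms with $i\geq2$ and estimate the first term separately. Since $\zeta(t)\leq\zeta(0)$ on $[0,1]$,
\[
 \varepsilon(y,z)\leq e^{-c^2z^2/2}-e^{-\ell^2z^2/2},\qquad\ell^2:=1+\tfrac29k^4=1.15560\ldots
\]
By \eqref{integrals} and the addition formula for the arctangent,
\[
 I\big[Q_3(v)e^{-\mu^2v^2/2}\big]=\frac{\arctan Z(\mu)}\mu,\qquad
 Z(\mu):=\frac{k^3P}{\mu(\mu^2+\beta)},\qquad\beta:=k^2(1-P).
\]
The function $(Z(\mu)-\arctan Z(\mu))/\mu$ is decreasing in $\mu$. Hence
\[
 I\big[Q_3(v)\,\varepsilon(vy,vz)\big]\leq\frac P{z^2}\cdot k^3\Big[\frac1{c^2(c^2z^2+\beta)}-\frac1{\ell^2(\ell^2z^2+\beta)}\Big].
\]
The bracket is decreasing in $z$ and in $\beta$, and $\beta\geq\frac34k^2$. For $\beta=\frac34k^2$, the factor multiplying $P/z^2$ equals $0.8223\ldots$ at $z=1$ and $1.0296\ldots$ at $z=\frac23$. This proves \eqref{chain2} and \eqref{chain3}.
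\end{proof}

\begin{lemma}\label{positive}
For $b=b_*$, every $N$, and every $x\in W$ with one coordinate equal to zero, $F(x)\geq0$.
\end{lemma}

\begin{proof}
By \eqref{two} we may assume $N\geq3$. After a reflection we may also assume that a nearest neighbor of $0$ lies to its right, at $\delta>0$. Let $L\geq\delta$ be the distance from $0$ to its left neighbor, and let $L'$ be the distance from $\delta$ to its right neighbor. A missing neighbor is assigned the distance $\infty$.

In each case below we choose a triple $x^{(3)}$ of consecutive points that contains $0$ and $\delta$, and we scale the configuration so that the triple has length one. For each $v$ we then add the remaining points one at a time, moving outward on each side. We apply Lemma~\ref{step}, or its mirror image, with $\overline Q=Q_3(v)$. The initial value of $\overline R$ is the upper bound for $Q_3(v)$ from Lemma~\ref{three}, and it only increases in the process. Integration over $v$ gives
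\begin{equation}\label{master}
 F(x)\geq F(x^{(3)})-\Gamma_{\rm left}-\Gamma_{\rm right}-\Gamma_0 .
\end{equation}
Here $\Gamma_{\rm left}$ and $\Gamma_{\rm right}$ are the sums of Lemma~\ref{chain}. The term $\Gamma_0$ is zero in case (a) of Lemma~\ref{three}, and $\Gamma_0\leq(\delta-b)_+/c^2$ in case (b).

\smallskip
\emph{Case 1: $L\leq2\delta$.} Take $x^{(3)}=(-L,0,\delta)$, so that $d=L$ and $\delta\geq\frac13$. By \eqref{chain1},
\[
 \Gamma_{\rm left}+\Gamma_{\rm right}\leq\tau P(d^{-3}+\delta^{-3})\leq F(x^{(3)}).
\]

\emph{Case 2: $2\delta<L\leq L'$.} Take the same triple. Now $\delta<\frac13$ and $d>\frac23$, and the first point added on the right lies at $\delta+L'\geq1$. By \eqref{chain1} and \eqref{chain2},
\[
 \Gamma_{\rm left}+\Gamma_{\rm right}\leq\big(\tfrac{27}8\tau+0.823+\tau\big)P\leq0.95\,P\leq F(x^{(3)}).
\]

\emph{Case 3: $L>2\delta$ and $L>L'$.} Take $x^{(3)}=(0,\delta,\delta+L')$, so that $d=L'$. Then $L\geq\max\{d,2\delta\}\geq m$, where $m:=\max\{d,\frac23\}\in[\frac23,1]$. By \eqref{chain3} and \eqref{chain1},
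\[
 \Gamma_{\rm left}+\Gamma_{\rm right}\leq\frac P{m^2}\Big(1.03+\frac\tau m+\tau m^2\Big)\leq1.088\,\frac P{m^2}.
\]
If $\delta\leq b$, then $\Gamma_0=0$, and the right side is at most $1.088\,\delta/d\leq F(x^{(3)})$. If $\delta>b$, the right side is at most $0.62$ and $\Gamma_0\leq0.6$, whereas $F(x^{(3)})\geq1.09\,b/(1-b)>2$.

In all cases \eqref{master} gives $F(x)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Lemmas~\ref{gsr} and~\ref{positive}, and since $K_t\geq0$,
\begin{equation}\label{critical}
 T_{b_*}(E)\geq T_{b_*}(0)\geq0\qquad(E\leq0).
\end{equation}
The bound for $b<b_*$ follows by interpolation between $b_*$ and $b=0$.

For $b=0$ we read $n_0$ as the delta distribution in \eqref{kernel}. Let $l\neq j$. Since $\xi_l$ is minus the function obtained from $\xi_j$ by exchanging $x_j$ and $x_l$,
\[
 \int_{\R^N}\overline{\xi_j}\,K_t^{jl}\xi_l\,dx=-\frac1{4\pi t}\int_\R\sprod{\eta_s}{e^{t\Delta}\eta_s}\,ds\leq0,
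 \qquad\eta_s:=\int_\R n_{2t}(x_l-s)\,\xi_j\big|_{x_j=s}\,dx_l .
\]
Here $\eta_s$ is a function of the other $N-2$ variables, on which $\Delta$ acts. The diagonal terms satisfy $K_t^{jj}\leq\gamma(t)$. Hence
\begin{equation}\label{static}
 T_0(E)\geq\int_0^\infty\gamma(t)(1-e^{tE})\,dt=\frac{\sqrt{|E|}}{4\pi}.
\end{equation}

Next we show that $\sprod\xi{T_b(E)\xi}$ is jointly concave in $(b,E)\in[0,1)\times(-\infty,0)$. Insert the factor $t/(t+\epsilon)$ into the integral in \eqref{phi}. By Fourier transformation the quadratic form becomes
\[
 \|\xi\|^2\int_0^\infty\frac{t\,\gamma(t)}{t+\epsilon}\,dt
 -\frac1{N!}\int\frac{e^{-\epsilon|q_\perp|^2}\,|\widehat{V^*\xi}(p,q)|^2}{(1-b)|p|^2+bq_\parallel^2+|q_\perp|^2-E}\,dp\,dq .
\]
The denominator is positive and affine in $(b,E)$, and nothing else depends on $(b,E)$. So this expression is concave, and by \eqref{domination} the same is true of its limit as $\epsilon\downarrow0$.

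Let $\theta=b/b_*<1$, and write $E=\theta E_1+(1-\theta)E_2$ with $E_1,E_2<0$. By concavity, \eqref{critical} and \eqref{static},
\[
 T_b(E)\geq\theta\,T_{b_*}(E_1)+(1-\theta)\,T_0(E_2)\geq\frac{1-\theta}{4\pi}\sqrt{|E_2|}.
\]
Letting $E_1\uparrow0$ gives \eqref{mainbound} for $E<0$. The case $E=0$ follows by continuity.

(b) The charges $\xi^\lambda(x)=\lambda^{N/2}\xi(\lambda x)$ satisfy $\sprod{\xi^\lambda}{T_b(E)\xi^\lambda}=\lambda\sprod\xi{T_b(E/\lambda^2)\xi}$. It therefore suffices to find one $\xi\in\DD$ with $\sprod\xi{T_b(0)\xi}<0$.

Let first $N=2$, and take $\xi_1=\xi_2=u$ with
\[
 u(x)=f(x_2-x_1)\,g\big((x_1+x_2)/\Lambda\big),\qquad f\in C_c^\infty(0,\infty),\quad 0\neq g\in C_c^\infty(\R).
\]
The determinant in $k_t$ is at most the product of its diagonal entries, so $\int_0^\infty k_t^{jl}(x,x')\,dt\leq C|x-x'|^{-3}$. By Lemma~\ref{gsr} and \eqref{two} there are constants $c_1,C_1>0$, independent of $f$, such that
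\[
 \limsup_{\Lambda\to\infty}\frac{\sprod\xi{T_b(0)\xi}}\Lambda
 \leq-c_1\int_0^\infty\frac{|f(r)|^2}r\,dr+C_1\int_0^\infty\!\!\int_0^\infty\frac{|f(r)-f(r')|^2}{|r-r'|^2}\,dr\,dr'.
\]
Here we used that the term containing the differences of $g(\cdot/\Lambda)$ is bounded uniformly in $\Lambda$. Choose $f(r)=f_0(n^{-1}\log r)$ with $0\neq f_0\in C_c^\infty(\R)$. The first integral equals $n\|f_0\|^2$. The second equals
\[
 \iint\frac{|f_0(s/n)-f_0(s'/n)|^2}{4\sinh^2((s-s')/2)}\,ds\,ds'\leq\frac Cn\|f_0'\|^2 .
\]
The right side is thus negative for large $n$, and we obtain a function $u$ of the required kind.

For $N>2$ fix this $u$, and choose a normalized $\eta\in C_c^\infty(\{1<x_3<\dots<x_N\})$. Put
\[
 \xi_1=\xi_2=u(x_1,x_2)\,\Lambda^{-(N-2)/2}\,\eta(x_3/\Lambda,\dots,x_N/\Lambda),\qquad\xi_j=0\quad(j\geq3).
\]
For fixed $t$, the expectation $\sprod\xi{K_t\xi}$ converges to its value for $N=2$ as $\Lambda\to\infty$. The bound \eqref{domination} is uniform in large $\Lambda$. Hence $\sprod\xi{T_b(0)\xi}$ converges to the negative value found above.
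\end{proof}

Two questions are not answered here. The first is the borderline case $M=M_*$ with $0<a<\infty$, where \eqref{mainbound} gives no lower bound on the energy. The second is the stability of the 1D--3D mixture with several particles of the three-dimensional species. Their exchange terms have no definite sign on $W$, so the positivity used in Lemma~\ref{gsr} is lost.

\appendix
\section{Appendix}

We collect the facts about $\phi(E)$ and $h_N$ that were used above. The construction is the standard one \cite{DFT,CDFMT,MS}, adapted to the present geometry.

The row and column integrals of $K_t^{jl}$ are at most $\gamma(t)$, so that $\|K_t\|\leq N\gamma(t)$. The diagonal term $K_t^{jj}$ is the Fourier multiplier
\[
 \gamma(t)\exp\Big(-t(1-b)\Big[bp_j^2+\sum_{i\neq j}p_i^2\Big]\Big).
\]
Suppose that all gaps are at least $\rho>0$ on the support of $\xi\in\DD$. For $l\neq j$ and $x'$ in that support, one of the distances $|x_j-x_l'|$ and $|x_j-x_j'|$ in \eqref{kernel} is at least $\rho/2$. The off-diagonal terms are thus exponentially small as $t\to0$. Altogether,
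\begin{equation}\label{domination}
 \big\|(\gamma(t)-e^{tE}K_t)\xi\big\|\leq C\min\{t^{-1/2},t^{-3/2}\}\,\|\xi\|_{H^2},
\end{equation}
where $C$ depends on $N$, $b$, $\rho$ and, locally uniformly, on $E\leq0$. Hence $\phi(E)$ is a symmetric operator on $\DD$, and it is strongly continuous in $E$.

For $E<0$ let $G_E:=(H_0-E)^{-1}V^*$. This operator is bounded, because $G_E^*G_E=\int_0^\infty te^{tE}K_t\,dt$. The resolvent identity gives
\begin{equation}\label{resolvent}
 G_E-G_{E'}=(E-E')(H_0-E')^{-1}G_E,\qquad\phi(E')-\phi(E)=(E-E')\,G_E^*G_{E'}.
\end{equation}
Moreover, $G_E\xi\in H^1$ only if $\xi=0$, since a nonzero distribution in $H^{-1}$ cannot be supported on finitely many planes of codimension three.

The domain of $h_N$ consists of the functions $\psi=\chi+G_E\xi$ with $\chi\in H^1(\R^{N+3})$ antisymmetric in $x$ and $\xi\in\DD$. This decomposition is unique, and we set
\[
 h_N[\psi]:=\|(H_0-E)^{1/2}\chi\|^2+\sprod\xi{\phi(E)\xi}+E\|\psi\|^2 .
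\]
By \eqref{resolvent}, neither the domain nor the form depends on $E$. If $\phi(E)\geq0$, then clearly $h_N\geq E$. The converse follows by taking $\chi=0$. This proves \eqref{criterion}.

If $M>M_*$, then \eqref{mainbound} shows that $\phi(E)\geq1$ for large $|E|$. Let $\mathcal Q$ be the form domain of the Friedrichs extension of $\phi(E)$. The map $(\chi,\xi)\mapsto\chi+G_E\xi$ is bounded and injective on the Hilbert space of pairs with $\chi\in H^1$ antisymmetric and $\xi\in\mathcal Q$. The form $h_N-E$ is equivalent to the square of the norm of this space. It therefore extends to a closed form, which completes the proof of Corollary~\ref{cor}.

To relate this to \eqref{formal}, let $D_j:=\big((y_\parallel-x_j)^2+|y_\perp|^2\big)^{1/2}$. For $\xi\in\DD$ and $x\in W$,
\[
 G_E\xi=\frac{\xi_j}{4\pi D_j}-(T_b(E)\xi)_j+o(1)\qquad(D_j\to0),
\]
where $\xi_j$ is evaluated at the center of mass of the colliding pair. The boundary condition that belongs to $h_N$ is $V\chi=\phi(E)\xi$. It says that $\psi$ is proportional to $D_j^{-1}-a^{-1}$ near each contact plane, which is the condition that defines the mixture in \cite{NT08}.

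\end{document}
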